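\docum­entclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\newcommand{\real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Prob}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Piecewise translations with totally disconnected attractors\\ for most translation vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2017 Denis Volk asked whether, for a fixed partition of a region of $\real^d$ into $m\geq d+2$ pieces, almost every choice of translation vectors gives a piecewise translation of finite type. This is the analogue, in any dimension, of the Boshernitzan--Kornfeld conjecture. We show that the answer is negative for every $d$ and every $m\geq d+2$, in particular for four pieces in the plane. For a suitable partition, and for all vectors in an open box apart from an arbitrarily small fraction, the attractor is totally disconnected and has zero volume. The same holds for double rotations of the torus, where the box can be replaced by the whole parameter space.
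\end{abstract}

\section{Introduction}

A \emph{region} is a compact subset of $\real^d$ which is the closure of its interior. Let the region $\Omega$ be the union of $m$ regions $\Pi_0,\dots,\Pi_{m-1}$ that meet only along their boundaries, and suppose that these boundaries have Lebesgue measure zero. Vectors $v_i$ with $\Pi_i+v_i\subset\Omega$ define the \emph{piecewise translation}
\[
F(x)=x+v_i,\qquad x\in\Pi_i,
\]
where a point lying in several pieces is assigned to any one of them. Put $\Omega_0=\Omega$ and $\Omega_{n+1}=\cl F(\Omega_n)$. The intersection of this decreasing sequence is the \emph{attractor}. The map is of \emph{finite type} if the sequence is eventually constant, and of \emph{infinite type} otherwise. These are the definitions of Volk \cite{volk}. Every $\Omega_n$ has positive volume, so a map whose attractor is a null set is of infinite type.

The subject began with the work of Boshernitzan and Kornfeld \cite{BK} on partitions of an interval into subintervals. They found the first map of infinite type and conjectured that such maps form a null set. This was proved for the family of Bruin and Troubetzkoy \cite{BT}, for double rotations of the circle \cite{SIA,BC}, and for three intervals \cite{volk3}. For any number of intervals, Drach, Staresinic and van Strien \cite{DSS} showed that the maps of finite type contain an open dense set.

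In arbitrary dimension, Volk \cite{volk} proved that a map with $d+1$ pieces and rationally independent vectors is of finite type. For $m\geq d+2$ he posed the following problems, see \cite[Section 2.6]{volk}. If the partition is fixed, is almost every map of finite type? Do the maps of infinite type even have Hausdorff dimension less than $dm$? Can a planar map with four pieces have a Cantor attractor, as a product of two interval maps does with nine? His numerical experiments with four pieces in the plane pointed to a picture like the one-dimensional one. On similar evidence, Truong \cite{truong} conjectured that, for a fixed partition, almost every double rotation of the two-dimensional torus is of finite type.

Theorem~\ref{thm:main} below answers the first two questions in the negative, for all $d$ and all $m\geq d+2$. It also shows that with four pieces in the plane, attractors which are Cantor sets up to countably many points can occur for a set of vectors of positive measure. Theorem~\ref{thm:torus} gives the corresponding statement on the torus.

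The partition we construct meets the requirements above, but one of its pieces is obtained as a limit and has an irregular boundary. Our argument does not decide what happens for polygonal partitions of the plane. In particular, the case of a rectangle on the torus, used in the experiments of \cite{truong} and singled out in \cite[Problem 3.2]{volk}, is not settled here.

The closest earlier result is the theorem in \cite{volk} that independent random compositions of a rotation and a double rotation shrink the circle to a null set. We imitate such randomness, for a long time, by a fine pattern in a small zone of the partition. The difficulty is to repeat this in zones of volume tending to zero, since the map might be insensitive to everything that happens in the next zone. We overcome it by treating bounded and unbounded deviations from the mean motion separately. In the unbounded case we adapt the idea of Bjerkl\"ov and J\"ager \cite{BJ} that such deviations force a rotation number to be strictly monotone. We also use a local modification argument in the manner of Burton and Keane \cite{BuK}. All the statements needed are proved below.

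Section~\ref{sec:2} contains the results and the steps leading to them. The remaining proofs are in Section~\ref{sec:3}.

\section{Results and tools}\label{sec:2}

\subsection{The maps}\label{sec:maps}

Throughout, $|\cdot|$ is the maximum norm, distances refer to this norm, and $e_1,\dots,e_d$ is the standard basis. Write $x_i^+=\max(x_i,0)$ and put
\[
\Omega=\Bigl\{x\in\real^d:\ x_i\geq-\tfrac{11}{10}\text{ for all }i,\ \ \sum_i x_i^+\leq\tfrac1{10}\Bigr\},
\qquad R=\bigl[-\tfrac35,-\tfrac25\bigr]^d .
\]
A region $A\subset\inte R$ with null boundary determines a partition of $\Omega$ into $d+2$ regions:
\begin{equation}\label{eq:partition}
\begin{gathered}
\Pi_0=\cl\bigl([-\tfrac{11}{10},0]^d\setminus A\bigr),\qquad \Pi_{d+1}=A,\\
\Pi_i=\{x\in\Omega:\ x_i=\max_j x_j\geq0\},\quad 1\leq i\leq d.
\end{gathered}
\end{equation}
Let $a=1/(100d^2)$ and $\bar a=(a,\dots,a)$. Denote by $V$ the open box of all $v=(v_0,\dots,v_{d+1})$ with
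\[
|v_0-\bar a|<a/2,\qquad |v_i-(\bar a-e_i)|<a/2\quad(1\leq i\leq d),\qquad |v_{d+1}|<1/10 .
\]
We check in subsection~\ref{sec:easy} that every $v\in V$ defines a piecewise translation of $\Omega$.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $\eps\in(0,1)$. There is a region $A\subset\inte R$ with null boundary and a set $V'\subset V$ of Lebesgue measure at least $1-\eps$ times that of $V$ with the following property. For $v\in V'$, the attractor of the piecewise translation with partition \eqref{eq:partition} and vectors $v$
\begin{enumerate}
\item[(i)] has zero volume, so that the map is of infinite type;
\item[(ii)] has a nowhere dense projection on each coordinate axis, so that it is totally disconnected;
\item[(iii)] is the union of a Cantor set and an at most countable set.
\end{enumerate}
For every $m>d+2$ the same holds for a partition of $\Omega$ into $m$ regions and an open box of vectors in $\real^{dm}$.
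\end{theorem}

By the theorem of Volk on $d+1$ pieces, the number $d+2$ cannot be lowered.

\begin{theorem}\label{thm:torus}
Let $d\geq1$ and $\eps\in(0,1)$. There is a region $A\subset\real^d/\Z^d$ with null boundary such that, for all $(\alpha,\beta)\in(\real^d/\Z^d)^2$ outside a set of measure $\eps$, the attractor of the double rotation
\[
x\mapsto x+\alpha+1_A(x)\,\beta
\]
has zero volume and is totally disconnected.
\end{theorem}

\subsection{Markings and paths}

The two theorems are proved together. A \emph{parameter} is a triple $\theta=(L,\alpha,\beta)$, where $\alpha,\beta\in\real^d$ and $L$ is a lattice with a basis $l_1,\dots,l_d$ such that $|l_i-e_i|<a$. Non-zero vectors of $L$ have norm at least $1-da>7/10$, whereas $|x-y|\leq7/10$ for $x\in R$ and $y\in\Omega$. Hence $R$ is mapped injectively to $\real^d/L$, and
\begin{equation}\label{eq:lift}
\Omega\cap(R+L)=R .
\end{equation}

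We fix a probability measure $\mu$ on the parameters, under which the conditional law of $(\alpha,\beta)$ given $L$ is absolutely continuous. For Theorem~\ref{thm:torus} we take $L=\Z^d$ and $(\alpha,\beta)$ uniform on $[0,1]^{2d}$. For Theorem~\ref{thm:main} we take $v$ uniform on $V$ and put
\begin{equation}\label{eq:param}
l_i=v_0-v_i,\qquad \alpha=v_0,\qquad\beta=v_{d+1}-v_0 .
\end{equation}
By \eqref{eq:lift}, reduction modulo $L$ turns $F$ into a double rotation of $\real^d/L$. Without the last piece this is the torus factor used in \cite{volk}.

Call $\theta$ \emph{typical} if the positive multiples of $\alpha$ are dense modulo $L$, the same is true for $\beta$, and for some $c>0$
\begin{equation}\label{eq:dioph}
\min_{1\leq h\leq d}|w_h|\geq c\,(|t|+|k|)^{-3}
\end{equation}
whenever $(t,k)\in\Z^2\setminus\{0\}$, $w\in t\alpha+k\beta+L$ and $|w|\leq2$. We check in subsection~\ref{sec:easy} that $\mu$-almost every parameter is typical.

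We call the elements $(t,k)$ of $\Z^2$ \emph{sites}, $t$ being the \emph{time} and $k$ the \emph{lane}. A \emph{marking} is a function $\omega:\Z^2\to\{0,1\}$, and an \emph{$\omega$-path} moves from $(t,k)$ to $(t+1,k+\omega(t,k))$.

\begin{lemma}\label{l:mono}
Let an $\omega$-path and an $\omega'$-path start at the same time, in lanes $k\leq k'$ respectively. If $\omega\leq\omega'$ at the sites common to both paths, then their lanes stay in this order.
\end{lemma}

\begin{proof}
If $k<k'$, then the first path moves to a lane at most $k+1\leq k'$. If $k=k'$, then the assumption applies. Repeat this at each step.
\end{proof}

Given $\theta$, a point $x\in\real^d$ and a set $B\subset\real^d$, let
\[
\omega_x^B(t,k)=1_{B+L}(x+t\alpha+k\beta).
\]
If $x+t\alpha+k\beta+L$ meets $R$, we call the unique common point the \emph{representative} of the site $(t,k)$. For $B\subset R$, a site is marked exactly when it has a representative lying in $B$.

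Let $k_n^B(x)$ be the lane at time $n$ of the $\omega_x^B$-path from $(0,0)$. This is the number of times $\beta$ is added in the first $n$ steps of the double rotation defined by $B$. Put
\[
m_n(B)=\min_x k_n^B(x),\qquad M_n(B)=\max_x k_n^B(x).
\]
In $n$ steps, an $\omega_x^B$-path from any site gains between $m_n(B)$ and $M_n(B)$ lanes. Therefore $m_n$ is superadditive and $M_n$ is subadditive in $n$. By Lemma~\ref{l:mono}, both are non-decreasing in $B$.

\subsection{Pairs of sets}

The set $A$ will be approximated from inside and from outside. A set is \emph{rectilinear} if it is a finite Boolean combination of open or closed half-spaces bounded by hyperplanes of the form $\{x_h=c\}$. These hyperplanes are its \emph{walls}.

A \emph{pair} $\cP=(A^-,A^+)$ consists of rectilinear sets $A^-\subset A^+\subset\inte R$, with $A^-$ open and $A^+$ closed. Its \emph{zone} is the compact set $A^+\setminus A^-$. We write $(B^-,B^+)\preceq(A^-,A^+)$ if $A^-\subset B^-$ and $B^+\subset A^+$. The \emph{enlargement}
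\[
\cP_\delta=\bigl(\{x:\operatorname{dist}(x,\real^d\setminus A^-)>\delta\},\ \{x:\operatorname{dist}(x,A^+)\leq\delta\}\bigr)
\]
is a pair for small $\delta>0$, and only such $\delta$ will be considered. We have $\cP\preceq\cP_\delta$ and $(\cP_\delta)_{\delta'}=\cP_{\delta+\delta'}$.

Allowing both translations on the zone leads to the sets $Y_n=Y_n(\cP)$, which depend on $\theta$ and are defined by $Y_0=\real^d$ and
\begin{equation}\label{eq:Y}
Y_{n+1}=\bigl((Y_n\setminus(A^-+L))+\alpha\bigr)\cup\bigl((Y_n\cap(A^++L))+\alpha+\beta\bigr).
\end{equation}
They are closed, $L$-periodic and decreasing in $n$. Equivalently, $x\in Y_n$ if and only if, for some marking with $\omega_x^{A^-}\leq\omega\leq\omega_x^{A^+}$, an $\omega$-path started at time $-n$ reaches $(0,0)$. Put $Y(\cP)=\bigcap_nY_n(\cP)$.

\begin{df}
Let $1\leq i\leq d$ and $\eps>0$. A compact set is \emph{$(i,\eps)$-thin} if its volume is less than $\eps$ and its projection on the $i$th axis contains no closed interval of length $\eps$. The pair $\cP=(A^-,A^+)$ is
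\begin{enumerate}
\item[(a)] \emph{$(i,\eps)$-thin at $\theta$} if $Y(\cP)\cap\Omega$ is $(i,\eps)$-thin;
\item[(b)] \emph{separated at $\theta$} if $m_N(\inte A^+)>M_N(\cl A^-)$ for some $N\geq1$.
\end{enumerate}
\end{df}

If the intersection of a decreasing sequence of compact sets is thin, then by compactness so are all but finitely many of its terms. Also, \eqref{eq:Y} shows that $Y_n(\cP_\delta)$ decreases to $Y_n(\cP)$ as $\delta\downarrow0$. We obtain the next lemma.

\begin{lemma}\label{l:usc}
If $\cP$ is $(i,\eps)$-thin at $\theta$, then $Y_n(\cP)\cap\Omega$ is $(i,\eps)$-thin for some $n$, and $\cP_\delta$ is $(i,\eps)$-thin at $\theta$ for all small $\delta$.
\end{lemma}

In particular, both properties in the definition are countable unions of semialgebraic conditions on $\theta$, so they are measurable.

Separation means that the choice made in the zone affects the speed of the paths. Indeed, put $\sigma_+=m_N(\inte A^+)/N$ and $\sigma_-=M_N(\cl A^-)/N$. Then $\sigma_+>\sigma_-$, and super- and subadditivity give
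\begin{equation}\label{eq:speed}
m_t(\inte A^+)\geq\sigma_+t-N,\qquad M_t(\cl A^-)\leq\sigma_-t+N,\qquad t\geq0 .
\end{equation}

\subsection{Random slabs}

Fix a direction $i$. Let $s$ be the reciprocal of a positive integer, and let $q\in(0,1)$. Retain each of the slabs $\{js\leq x_i<(j+1)s\}$, $j\in\Z$, independently with probability $q$. Let $S(q,s)$ be the part of $R$ covered by the retained slabs. The law of this set does not depend on $\theta$, which will allow us to use one realization for most parameters.

The first proposition says that a random choice in the zone of a separated pair makes the attractor small.

\begin{proposition}\label{p:thin}
Let $(A^-,A^+)$ be separated at the typical parameter $\theta$, let $\eps>0$, and put $A=A^-\cup(A^+\cap S(\frac12,s))$. As $s\to0$, the probability that $(\inte A,\cl A)$ is $(i,\eps)$-thin at $\theta$ tends to one.
\end{proposition}

Next we open a new, small zone. For a rectilinear set $A$ with $A^-\subset A\subset A^+$ and a rectilinear $S\subset R$, put $\cP(A,S)=(B^-,B^+)$, where
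\begin{equation}\label{eq:B}
B^-=\inte\bigl(A^-\cup(A\setminus S)\bigr),\qquad B^+=\cl\bigl(A\cup(A^+\cap S)\bigr).
\end{equation}
Then $B^-\subset A\subset B^+$ and $\cP(A,S)\preceq(A^-,A^+)$. Outside $\cl S$, the sets $B^-$ and $B^+$ coincide with $\inte A$ and $\cl A$. So the new zone lies in $\partial A\cup\cl S$, and its volume is at most that of $S$.

The second proposition says that separation is inherited, however sparse the slabs are.

\begin{proposition}\label{p:sep}
Let $(A^-,A^+)$ be separated at the typical parameter $\theta$. Let $A$ be any rectilinear set with $A^-\subset A\subset A^+$, and let $q\in(0,1)$. As $s\to0$, the probability that all enlargements of $\cP(A,S(q,s))$ are separated at $\theta$ tends to one.
\end{proposition}

The two propositions give the inductive step of the construction.

\begin{corollary}\label{c:step}
Let $\cP$ be a pair, $1\leq i\leq d$ and $\eps>0$. Let $\Theta$ be the set of parameters at which $\cP$ is separated. There is a pair $\cP'\preceq\cP$ whose zone has volume less than $\eps$, such that for all $\theta\in\Theta$ outside a set of $\mu$-measure less than $\eps$
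\begin{enumerate}
\item[(i)] $\cP'$ is $(i,\eps)$-thin at $\theta$;
\item[(ii)] all enlargements of $\cP'$ are separated at $\theta$.
\end{enumerate}
\end{corollary}

\section{Proofs}\label{sec:3}

\subsection{Easy steps}\label{sec:easy}

We first check that $\Pi_i+v_i\subset\Omega$ for $v\in V$. For $i=d+1$ the image lies in $[-\frac7{10},-\frac3{10}]^d$. For $x\in\Pi_0$, every coordinate increases by an amount between $a/2$ and $2a$, so the sum of the positive parts becomes at most $2da\leq1/10$.

Let $x\in\Pi_i$ with $1\leq i\leq d$. The $i$th coordinate moves into $(-1,0)$, and the others increase by amounts between $a/2$ and $2a$. Since $x_i$ was the largest coordinate, the sum of the positive parts becomes at most
\[
\Bigl(1-\frac1d\Bigr)\frac1{10}+2da\leq\frac1{10}.
\]
This proves the inclusion. It also shows that
\begin{equation}\label{eq:slab}
\Omega_1\subset\{x:\ x_1\geq-\tfrac{11}{10}+\tfrac a2\}.
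\end{equation}

Next we show that almost every parameter is typical. We may fix $L$ and let $\alpha,\beta$ be independent and uniform modulo $L$. Their multiples are almost surely dense by Kronecker's theorem. For $(t,k)\neq0$, the point $t\alpha+k\beta$ is uniform modulo $L$. So \eqref{eq:dioph} fails for this $(t,k)$ with probability $O(c\,(|t|+|k|)^{-3})$. The sum over $(t,k)$ is $O(c)$, and we let $c\to0$.

We end with some notation. A path that starts at time $-n$ and reaches $(0,0)$ uses only the marks in the \emph{window}
\[
W_n=\{(t,k):\ -n\leq t<0,\ -n\leq k\leq0\}.
\]
Let $\Gamma_n$ be the set of vectors $w\in R-\Omega$ that belong to $t\alpha+k\beta+L$ for some $(t,k)\in W_n$. It has $O(n^2)$ elements. For $x\in\Omega$, every representative of a site of $W_n$ is of the form $x+w$ with $w\in\Gamma_n$. The diameter of $R-\Omega$ is less than $2$. So, for typical $\theta$, elements of $\Gamma_n$ belonging to different sites differ in every coordinate.

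\subsection{Proof of Proposition~\ref{p:thin}}

Fix $\theta$ and the constants $\sigma_\pm$, $N$ of \eqref{eq:speed}. A \emph{selection} is a function $\xi:\Z^2\to\{-,+\}$. Given two markings $\omega^-$ and $\omega^+$, let $\omega^\xi$ be the marking that agrees with $\omega^{\xi(t,k)}$ at each site $(t,k)$.

The first lemma will control the volume.

\begin{lemma}\label{l:volume}
Let $x$ be uniform on $\real^d/L$ and $\omega^\pm=\omega_x^{A^\pm}$. Let the values of $\xi$ be independent fair signs, independent of $x$. Then the probability $p_n$ that some $\omega^\xi$-path started at time $-n$ reaches $(0,0)$ tends to zero.
\end{lemma}

\begin{proof}
Call a site \emph{occupied} if it is reached by paths started arbitrarily early. The law of $\omega^\xi$ is invariant under the translations of $\Z^2$, so each site is occupied with probability $p=\lim p_n$. A site is occupied if and only if it is the successor of an occupied site. By translation invariance, the expected number of occupied sites whose successor is $(0,0)$ equals
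\[
\sum_{e=0}^1\Prob\bigl((-1,-e)\text{ is occupied and }\omega^\xi(-1,-e)=e\bigr)=p .
\]
Hence, almost surely, no two occupied sites have the same successor.

Suppose that $p>0$. Then for some $D\geq1$ the sites $(0,0)$ and $(0,D)$ are both occupied with positive probability. This event depends only on $x$ and on the values of $\xi$ at negative times.

Consider the $\omega^+$-path from $(0,0)$ and the $\omega^-$-path from $(0,D)$, which depend only on $x$. The difference of their lanes changes by at most one at each step. So by \eqref{eq:speed} they meet by time $T=\lceil(D+2N)/(\sigma_+-\sigma_-)\rceil$. With conditional probability at least $4^{-T}$, the selection is $+$ along the first path and $-$ along the second, before their first meeting. In that case the meeting site is the successor of two occupied sites, a contradiction.
\end{proof}

To control the projection we need a single selection that works for all $x$. Call $(\omega^-,\omega^+)$ \emph{admissible} if, for some $x\in\Omega$,
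\begin{equation}\label{eq:adm}
\omega_x^{A^-}\leq\omega^-\leq\omega_x^{\cl A^-},\qquad
\omega_x^{\inte A^+}\leq\omega^+\leq\omega_x^{A^+}.
\end{equation}

\begin{lemma}\label{l:hole}
There are an integer $n$ and a selection $\xi$ such that, for every admissible $(\omega^-,\omega^+)$, no $\omega^\xi$-path started at time $-n$ reaches $(0,0)$.
\end{lemma}

\begin{proof}
We first count the restrictions of the admissible $(\omega^-,\omega^+)$ to $W_n$. Let $J$ be the total number of walls of $A^-$ and $A^+$. The translates of these walls by $-\Gamma_n$ divide $\Omega$ into $O(n^{2d})$ cells, counting cells of all dimensions. On each cell, the restrictions to $W_n$ of the four bounds in \eqref{eq:adm} do not depend on $x$. The upper and lower bounds differ only at sites whose representative lies on a wall. By \eqref{eq:dioph}, each wall contains at most one representative. So each cell contributes at most $4^J$ restrictions, and there are $O(n^{2d})$ in all.

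Put $\sigma=(\sigma_++\sigma_-)/2$ and $\kappa=(\sigma_+-\sigma_-)/2$. Fix an integer $\ell$ with $\kappa\ell>5N$. Let $n=b\ell$ and $t_r=-n+r\ell$. Take $c_0,\dots,c_{b-1}$ independent and uniform on $[0,4N]$. For $t_r\leq t<t_{r+1}$ put
\[
\xi(t,k)=\begin{cases}+,&\text{if }k-\sigma t>c_r,\\ -,&\text{otherwise}.\end{cases}
\]
The values of $\xi$ at other times play no role.

Fix an admissible $(\omega^-,\omega^+)$. For an $\omega^\xi$-path with lanes $k_t$, write $u_t=k_t-\sigma t$. Suppose that $u_{t_r}>c_r+N$. As long as the path has used only $+$ sites since time $t_r$, Lemma~\ref{l:mono} and \eqref{eq:speed} give
\[
u_t\geq u_{t_r}+\kappa(t-t_r)-N>c_r+\kappa(t-t_r).
\]
By induction it uses only $+$ sites before time $t_{r+1}$, and $u_{t_{r+1}}>5N$. Since $c_{r+1}+N\leq5N$, the argument can be repeated in the following blocks, and $u_0>0$. In the same way, $u_{t_r}<c_r-N$ implies $u_{t_{r+1}}<c_r-\kappa\ell<-N$, and eventually $u_0<0$.

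Thus a path that reaches $(0,0)$ satisfies
\begin{equation}\label{eq:near}
|u_{t_r}-c_r|\leq N,\qquad 0\leq r<b.
\end{equation}
Given $c_0$, at most $2N+1$ starting lanes satisfy \eqref{eq:near} for $r=0$. For each of them, $u_{t_r}$ is determined by $c_0,\dots,c_{r-1}$. So each further condition in \eqref{eq:near} holds with conditional probability at most $1/2$. Therefore $(0,0)$ is reached with probability at most $(2N+1)2^{1-b}$.

This event depends on $(\omega^-,\omega^+)$ only through its restriction to $W_n$. Summing over the $O(b^{2d})$ restrictions, we get a bound less than one when $b$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:thin}]
Write $\cP^*=(\inte A,\cl A)$. The set $A$ agrees with $A^+$ on the retained slabs and with $A^-$ on the others.

Fix $n$. If $s$ is small, then by \eqref{eq:dioph} the representatives of different sites of $W_n$ lie in different slabs, for every $x$. So for each $x$ the restriction of $\omega_x^A$ to $W_n$ has the same law as that of the marking $\omega^\xi$ in Lemma~\ref{l:volume}. Since $\partial A$ is a null set, the expected proportion of $\real^d/L$ covered by $Y_n(\cP^*)$ is $p_n$. The set $\Omega$ is covered by finitely many fundamental domains of $L$, and $p_n\to0$. By Markov's inequality, the volume of $Y(\cP^*)\cap\Omega$ is less than $\eps$ with probability tending to one.

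Now take $n$ and $\xi$ from Lemma~\ref{l:hole}. For $w\in\Gamma_n$, let $\xi(w)$ be the value of $\xi$ at the site to which $w$ belongs. Let $\tau$ be a real number such that all the numbers $\tau+w_i$, $w\in\Gamma_n$, are irrational. None of the hyperplanes $\{x_i=\tau+w_i\}$ is then the boundary of a slab. Let $E_\tau$ be the event that, for every $w\in\Gamma_n$, the slab containing $\{x_i=\tau+w_i\}$ is retained exactly when $\xi(w)=+$. For small $s$, different sites concern different slabs, so
\[
\Prob(E_\tau)\geq2^{-\#\Gamma_n}.
\]

Suppose that $E_\tau$ occurs, and let $x\in\Omega$ with $x_i=\tau$. If a site $(t,k)\in W_n$ has a representative, then $A$ coincides with $A^{\xi(t,k)}$ in a neighborhood of it. Hence every marking between $\omega_x^{\inte A}$ and $\omega_x^{\cl A}$ agrees on $W_n$ with $\omega^\xi$ for some admissible $(\omega^-,\omega^+)$. By Lemma~\ref{l:hole}, $x\notin Y_n(\cP^*)$. So on $E_\tau$ the number $\tau$ is not in the $i$th projection of $Y(\cP^*)\cap\Omega$.

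Choose finitely many intervals of length $\eps/2$, so that each subinterval of $[-\frac{11}{10},\frac1{10}]$ of length $\eps$ contains one of them. In each, choose $K$ numbers $\tau$ as above, in such a way that the finite sets $\{\tau+w_i:w\in\Gamma_n\}$ are pairwise disjoint. For small $s$ the corresponding events $E_\tau$ are independent. The probability that none occurs in a given interval is then at most $(1-2^{-\#\Gamma_n})^K$. Since $K$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Proposition~\ref{p:sep}}

Write $S=S(q,s)$ and let $B^\pm$ be as in \eqref{eq:B}. Denote the enlargement of $(B^-,B^+)$ by $(B^-_\delta,B^+_\delta)$. For every vector $u$ with $|u|<\delta$ we have
\begin{equation}\label{eq:shift}
\cl B^-_\delta\subset B^-+u\subset A+u\subset B^++u\subset\inte B^+_\delta .
\end{equation}
We distinguish two cases, according to the behavior of $M_n(A)-m_n(A)$ at $\theta$.

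\medskip
\noindent\emph{Case 1: $M_n(A)-m_n(A)$ is unbounded.} In this case the conclusion holds for every $S$.

Given $\delta>0$, choose $G$ so that every point of $\real^d/L$ is at distance less than $\delta$ from one of $0,\beta,\dots,G\beta$. Fix $n$, and let $k_n^A$ attain its maximum at $x^*$. For any $x$ there are $0\leq k\leq G$ and $|u|<\delta$ with $x-k\beta\in x^*+u+L$. The $\omega_x^{A+u}$-path from $(0,-k)$ gains
\[
k_n^{A+u}(x^*+u)=k_n^A(x^*)=M_n(A)
\]
lanes in $n$ steps. Lemma~\ref{l:mono} and \eqref{eq:shift} therefore give
\[
m_n(\inte B^+_\delta)\geq M_n(A)-G .
\]
Using a point where $k_n^A$ is minimal, and a path starting from $(0,k)$, we get in the same way
\[
M_n(\cl B^-_\delta)\leq m_n(A)+G .
\]
It remains to choose $n$ with $M_n(A)-m_n(A)>2G$.

\medskip
\noindent\emph{Case 2: $M_n(A)-m_n(A)\leq C$ for all $n$.} By sub- and superadditivity, $\inf_nM_n(A)/n$ and $\sup_nm_n(A)/n$ are limits. They have a common value $\rho\in[0,1]$, and so
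\begin{equation}\label{eq:dev}
\rho n-C\leq m_n(A)\leq M_n(A)\leq\rho n+C,\qquad n\geq0 .
\end{equation}
By \eqref{eq:shift} with $u=0$, it is enough to show that, with probability tending to one,
\begin{equation}\label{eq:goal}
m_n(B^+)>M_n(B^-)\quad\text{for some }n.
\end{equation}
Since $\sigma_+>\sigma_-$, we have $\sigma_+>\rho$ or $\sigma_-<\rho$. By \eqref{eq:speed} there is an integer $\ell$ such that
\begin{equation}\label{eq:alt}
m_\ell(A^+)>\rho\ell+3C\qquad\text{or}\qquad M_\ell(A^-)<\rho\ell-3C .
\end{equation}

Put $b=\lceil\log^2(1/s)\rceil$ and $n=b\ell$, and consider the disjoint blocks of sites
\[
U_r=\{(t,k):\ r\ell\leq t<(r+1)\ell,\ |k-\rho t|\leq C+\ell\},\qquad 0\leq r<b .
\]
Each has at most $H=\ell(2C+2\ell+1)$ elements. Call $U_r$ \emph{full} for $x$ if all representatives of its sites lie in $S$. We claim that, with probability tending to one, every $x$ has a full block.

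By \eqref{eq:dioph}, the $i$th coordinates of the representatives of different sites in $\bigcup_rU_r$ differ by at least a constant times $b^{-3}$. This exceeds $s$ when $s$ is small. So for a fixed $x$ the blocks are full independently, each with probability at least $q^H$.

By periodicity we may restrict $x$ to a bounded fundamental domain of $L$. The representatives in question are then among the points $x+w$, with $w$ in a fixed set of $O(b)$ vectors. Translate the walls of $R$, and the $O(1/s)$ slab boundaries meeting $R$, by the negatives of these vectors. This gives $O((b/s)^d)$ cells. The cell containing $x$ determines which sites have representatives, and in which slabs these lie. Hence the probability that some $x$ has no full block is
\[
O\bigl((b/s)^d\bigr)\,(1-q^H)^b .
\]
This tends to zero by the choice of $b$, which proves the claim.

Suppose now that every $x$ has a full block, and that the first inequality in \eqref{eq:alt} holds. Fix $x$ and a full block $U_r$. Consider the path from $(0,0)$ that follows $\omega_x^{A^+}$ at the times $r\ell\leq t<(r+1)\ell$, and $\omega_x^A$ at all other times. By \eqref{eq:dev}, its lane at time $r\ell$ is within $C$ of $\rho r\ell$. So it stays in $U_r$ while it follows $\omega_x^{A^+}$.

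Since $B^+\supset A\cup(A^+\cap S)$, the marks used by this path do not exceed $\omega_x^{B^+}$. By Lemma~\ref{l:mono} and \eqref{eq:dev},
\[
k_n^{B^+}(x)>(\rho r\ell-C)+(\rho\ell+3C)+\bigl(\rho(n-r\ell-\ell)-C\bigr)=\rho n+C .
\]
As $M_n(B^-)\leq M_n(A)\leq\rho n+C$, we obtain \eqref{eq:goal}.

If the second inequality in \eqref{eq:alt} holds, we let the path follow $\omega_x^{A^-}$ in the full block. Since $B^-\subset A$ and $B^-\cap S\subset A^-$, the marks it uses are at least $\omega_x^{B^-}$. The same computation gives
\[
k_n^{B^-}(x)<\rho n-C\leq m_n(A)\leq m_n(B^+),
\]
and \eqref{eq:goal} follows again.\qed

\subsection{Proof of Corollary~\ref{c:step}}

We use the direction $i$ for all slabs, and thin means $(i,\eps)$-thin. By Proposition~\ref{p:thin}, dominated convergence and Fubini's theorem, we can fix a rectilinear set $A$ with $A^-\subset A\subset A^+$ such that $\cP^*=(\inte A,\cl A)$ is thin on a set $\Theta'\subset\Theta$ of typical parameters with $\mu(\Theta\setminus\Theta')<\eps/2$.

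Let $\theta\in\Theta'$. We show that there is $\eta(\theta)>0$ such that $\cP(A,S)$ is thin at $\theta$ whenever the $i$th projection of $S$ has length less than $\eta(\theta)$.

By Lemma~\ref{l:usc}, the set $Z=Y_n(\cP^*)\cap\Omega$ is thin for some $n$. The pairs $\cP(A,S)$ and $\cP^*$ agree outside $\cl S$, so
\begin{equation}\label{eq:extra}
Y_n(\cP(A,S))\cap\Omega\subset Z\cup\bigcup_{w\in\Gamma_n}(\cl S-w).
\end{equation}
Let $Z_i$ be the $i$th projection of $Z$. The length of $[\tau,\tau+\eps]\setminus Z_i$ is a positive continuous function of $\tau$, equal to $\eps$ for large $|\tau|$. So it has a positive minimum. Both the volume of the last union in \eqref{eq:extra} and the length of its $i$th projection are at most $\#\Gamma_n$ times the length of the $i$th projection of $S$. The existence of $\eta(\theta)$ follows.

The $i$th projection of $S(q,s)$ has expected length $q/5$, whatever $s$ is. Hence $\cP(A,S(q,s))$ fails to be thin at $\theta$ with probability at most $q/\eta(\theta)$. Its zone has volume at least $\eps$ with probability at most $q/\eps$.

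We first take $q<\eps/2$ small, using dominated convergence. Then we take $s$ small, using Proposition~\ref{p:sep} and dominated convergence again. In this way we can arrange that the set of $\theta\in\Theta'$ at which (i) or (ii) fails for $\cP'=\cP(A,S(q,s))$ has expected $\mu$-measure less than $\eps/10$. This measure is less than $\eps/2$ with probability at least $4/5$, and the zone has volume less than $\eps$ with probability at least $1/2$. Some realization of $S(q,s)$ has both properties.\qed

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:torus}}

Let $\cP^1=(\emptyset,R')$, where $R'$ is a closed cube in $\inte R$. At a typical parameter the rotation by $\alpha$ is minimal, so $m_N(\inte R')\geq1$ for some $N$, whereas $M_N(\emptyset)=0$. Thus $\cP^1$ is separated $\mu$-almost everywhere.

Put $\eps_j=2^{-j-2}\eps$, and let $i_j$ run through $1,\dots,d$ periodically. Given $\cP^j$, apply Corollary~\ref{c:step} with $i_j$ and $\eps_j$ to obtain $\cP'\preceq\cP^j$. By Lemma~\ref{l:usc} we can choose $\delta_j>0$, with $\delta_j\leq\delta_{j-1}/2$ if $j>1$, such that
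\[
\cQ^j=(C_j^-,C_j^+):=\cP'_{2\delta_j}
\]
is a pair with the following properties. Its zone has volume less than $\eps_j$, and it is $(i_j,\eps_j)$-thin wherever $\cP'$ is, apart from a set of $\mu$-measure at most $\eps_j$. Put $\cP^{j+1}=\cP'_{\delta_j}$ and continue. The condition on $\delta_{j+1}$ gives
\[
\cQ^{j+1}\preceq(\cP^{j+1})_{2\delta_{j+1}}\preceq(\cP^{j+1})_{\delta_j}=\cQ^j .
\]

At step $j$ we lose a set of parameters of measure at most $2\eps_j$. So there is a set $\Theta_\infty$ of typical parameters, with $\mu(\Theta_\infty)\geq1-\eps$, on which every $\cP^j$ is separated and every $\cQ^j$ is $(i_j,\eps_j)$-thin. For $\theta\in\Theta_\infty$, the compact set
\[
X=\Omega\cap\bigcap_jY(\cQ^j)
\]
has zero volume, and its projection on each coordinate axis is nowhere dense.

Define
\[
A=\cl\bigcup_jC_j^- .
\]
Then $C_j^-\subset\inte A\subset A\subset C_j^+$ for all $j$. So $A$ is a region in $\inte R$, and $\partial A$ is a null set, because it lies in the zone of every $\cQ^j$. The set $A$ is not empty, since otherwise \eqref{eq:Y} would give $X=\Omega$.

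\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V'$ be the set of $v\in V$ for which the parameter \eqref{eq:param} belongs to $\Theta_\infty$. Take $v\in V'$, and denote the attractor by $\Lambda$.

A point $x$ assigned to $\Pi_{d+1}$ lies in $C_j^+$, and $F(x)=x+\alpha+\beta$. A point $x$ assigned to any other piece is not in $\inte A$. By \eqref{eq:lift} it is not in $C_j^-+L$, and $F(x)\in x+\alpha+L$. The sets $Y_n(\cQ^j)$ are closed and $L$-periodic, so induction and \eqref{eq:Y} give $\Omega_n\subset Y_n(\cQ^j)$ for all $n$ and $j$. Hence $\Lambda\subset X$, which proves (i) and (ii).

For (iii), by the Cantor--Bendixson theorem and (ii), it is enough to show that $\Lambda$ is uncountable. Regard an orbit of $F$ as a point of $\Omega^{\mathbb N}$, and take a weak limit point of its empirical measures under the shift. This is the law of a stationary sequence $(z_n)$ with values in $\Lambda$ and increments in $\{v_0,\dots,v_{d+1}\}$. If $\Lambda$ were countable, the law of $z_0$ would have an atom. Poincar\'e recurrence would then give $z_n=z_0$ for some $n\geq1$, with positive probability. This implies $n\alpha+k\beta\in L$ for some $k$, contrary to \eqref{eq:dioph}.

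Finally, let $m>d+2$. Cut $m-d-2$ disjoint closed cubes out of the interior of $\Pi_0\cap\{x_1<-\frac{11}{10}+\frac a4\}$, and let their vectors vary over the same box as $v_0$. The inclusion \eqref{eq:slab} remains true, so the new pieces do not meet $\Omega_1$. The argument above now gives $\Omega_{n+1}\subset Y_n(\cQ^j)$. Thus (i)--(iii) hold for all $v\in V'$ and all choices of the new vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Here $L=\Z^d$, and we use the image of $A$ in the torus. For $\theta\in\Theta_\infty$, the same induction shows that the lift of the attractor to $\real^d$ is contained in every $Y(\cQ^j)$. The interior of $\Omega$ contains $(-\frac{11}{10},0)^d$, so it projects onto the torus. Hence the attractor is locally isometric to a subset of $X$. Being compact, it has zero volume and is totally disconnected.
\end{proof}

\end{document}
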